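\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cy}{cy}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}

\title[Short proofs for the gamma-vector]{Short proofs for the gamma-vector of symmetric edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the two main theorems of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello on $\gamma$-vectors of symmetric edge polytopes. Both the nonnegativity of $\gamma_2$ and the classification of the equality case follow from one inequality for the deletion of a vertex. The growth of $\gamma_\ell$ for Erd\H{o}s--R\'enyi graphs follows from a deterministic estimate involving only the numbers of vertices and edges. No triangulation is needed.
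\end{abstract}

\maketitle

\section{Introduction}

The \emph{symmetric edge polytope} of a finite simple graph $G=([n],E)$, introduced in \cite{MHNOH}, is the lattice polytope
\[
\Pc_G=\conv(\pm(e_i-e_j)~:~ij\in E)\subseteq\R^n.
\]
It is reflexive \cite{MHNOH,Hig}, so its $h^*$-polynomial is palindromic of degree $r=\dim\Pc_G$ \cite{Hib}. The \emph{$\gamma$-vector} of $\Pc_G$ is therefore well defined by
\begin{equation}\label{eq:gamma}
h^*(\Pc_G,t)=\sum_{i=0}^{\lfloor r/2\rfloor}\gamma_i(\Pc_G)\,t^i(1+t)^{r-2i},
\end{equation}
and one sets $\gamma_i(\Pc_G)=0$ for $i>r/2$.

Ohsugi and Tsuchiya conjectured that all these numbers are nonnegative \cite[Conjecture 5.11]{OT}. This is true for complete bipartite graphs \cite{HJM} and for graphs with a vertex adjacent to all others \cite{OT}, but Ferroni \cite{Fer} has recently found a graph with $\gamma_{16}<0$. The first entries behave better. The number $\gamma_1$ is twice the cyclomatic number of $G$ \cite{DJKV,KT}, and D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello \cite{DJKV} proved the following result about $\gamma_2$. Here $G_n$ denotes the complete bipartite graph $K_{2,n-2}$ with parts $\{1,2\}$ and $\{3,\dots,n\}$, together with the additional edge $12$.

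\begin{thmx}[Theorems \ref{thm:nonneg} and \ref{thm:equality}]\label{thm:A}
Every graph $G$ satisfies $\gamma_2(\Pc_G)\geq0$. For a $2$-connected graph $G$ on $n$ vertices, equality holds if and only if $n<5$, or $n\geq5$ and $G$ is isomorphic to $K_{2,n-2}$ or to $G_n$.
\end{thmx}

We know of two proofs of the inequality. Both use a triangulation of $\Pc_G$ and delete one \emph{edge} at a time, an operation which can increase $\gamma_2$. In \cite{DJKV} a suitable edge is found by distinguishing three cases. The main case follows the non-faces of the Gr\"obner triangulation of \cite{HJM} through an ear decomposition built in five steps, and a second induction then settles equality. Codenotti, Riccardi and Venturello \cite{CRV} average over all edges instead. They relate the average to the number of edges of $\Pc_G$ by the Betke--McMullen formula, and bound that number by rebuilding $G$ in stages around each of its edges.

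We delete a \emph{vertex} $v$. The resulting change in $\gamma_2$ is controlled by the numbers of common neighbors of $v$ and the other vertices, and it is enough to bound these numbers trivially by the degree of $v$. This gives a single inequality (Proposition \ref{prop:deletion}). Applied to a vertex of minimum degree, it proves nonnegativity and also identifies the extremal graphs.

The second main result of \cite{DJKV} concerns the Erd\H{o}s--R\'enyi model $G(n,p)$.

\begin{thmx}[Theorems \ref{thm:sub} and \ref{thm:super}]\label{thm:B}
Fix $k\geq1$ and $\beta>0$, and let $G\in G(n,n^{-\beta})$. Asymptotically almost surely,
\begin{itemize}
\item if $\beta>1$, then $\gamma_\ell(\Pc_G)=0$ for all $\ell\geq1$;
\item if $\beta<1$, then $\gamma_\ell(\Pc_G)\in\Theta(n^{(2-\beta)\ell})$ for all $1\leq\ell\leq k$.
\end{itemize}
\end{thmx}

The original proof of the second item passes through concentration inequalities for the numbers of cycles, non-faces and faces. We show that $\gamma_\ell$ has order $|E|^\ell$ for \emph{every} graph whose average degree is large in terms of $\ell$ (Proposition \ref{prop:dense}). The number of edges is then the only random quantity left to control.

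Several ideas are taken from \cite{DJKV}: the reduction to $2$-connected graphs, the comparison of the cyclomatic number of $G$ with that of a local subgraph, the treatment of $\beta>1$, and the extraction of $\gamma_\ell$ from a triangular system with one dominant term. None of the results of that paper is assumed. In graph-theoretic terms, Theorem \ref{thm:A} bounds a count of short cycles and paths by a quadratic function of the cyclomatic number. For $4$-cycles alone, bounds of this kind were proved by Hibi, Mori and Ohsugi \cite{HMO}, and deleting a vertex of minimum degree is a standard device in such extremal problems.

Section \ref{sec:prel} fixes notation and describes the lattice points in the dilates of $\Pc_G$. Theorem \ref{thm:A} is proved in Section \ref{sec:gamma2}, and Theorem \ref{thm:B} in Section \ref{sec:random}.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
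All graphs are finite and simple. Throughout, $n$ and $m$ are the numbers of vertices and edges of $G$, and $G\setminus v$ is obtained by deleting the vertex $v$. If $G$ has $\kappa$ connected components, its \emph{cyclomatic number} is $\cy(G)=m-n+\kappa$. This is the dimension of the cycle space of $G$. Hence every subgraph $H$ satisfies $\cy(H)\leq\cy(G)$, and equality forces $H$ to contain every cycle of $G$.

A graph is \emph{$2$-connected} if $n\geq3$ and $G\setminus v$ is connected for every $v$. In such a graph, all degrees are at least $2$ and every edge lies on a cycle. Any other graph with $n\geq3$ is the union of two subgraphs, each with fewer than $n$ vertices, that share at most one vertex.

\subsection{Lattice points of symmetric edge polytopes}
Each edge $ij$ gives two \emph{arcs}, $i\to j$ and $j\to i$. We identify the arc $i\to j$, which has \emph{tail} $i$ and \emph{head} $j$, with the vector $e_i-e_j$. If $m=0$ we put $\Pc_G=\{0\}$. The dimension of $\Pc_G$ is $r=n-\kappa=m-\cy(G)$.

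Let $L_k=|k\Pc_G\cap\Z^n|$. By definition, $h^*(\Pc_G,t)=(1-t)^{r+1}\sum_{k\geq0}L_kt^k$. Dividing \eqref{eq:gamma} by $(1+t)^r$ gives
\begin{equation}\label{eq:series}
\sum_{i\geq0}\gamma_i(\Pc_G)\frac{t^i}{(1+t)^{2i}}
=\Big(\frac{1-t}{1+t}\Big)^{r}\,(1-t)\sum_{k\geq0}L_kt^k.
\end{equation}
To compute the numbers $L_k$ we only need the classical integrality of network flows, whose proof we recall.

\begin{lemma}\label{lem:points}
The lattice points of $k\Pc_G$ are exactly the sums of at most $k$ arcs, with repetitions allowed.
\end{lemma}

\begin{proof}
Since $0\in\Pc_G$, a point $x$ lies in $k\Pc_G$ if and only if $x=\sum_a\lambda_aa$ with $\lambda\geq0$ and $\sum_a\lambda_a\leq k$, where $a$ runs over the arcs. Suppose that such an $x$ is integral, and choose a vertex $\lambda$ of the polyhedron $\{\lambda\geq0:\sum_a\lambda_aa=x\}$ that minimizes $\sum_a\lambda_a$. The arcs with $\lambda_a>0$ are linearly independent, so they form a forest. The coefficient of the arc at a leaf $i$ is $\pm x_i$, an integer. Subtracting this term from $x$ and repeating, we see that all $\lambda_a$ are integers.
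\end{proof}

\section{\texorpdfstring{Nonnegativity of $\gamma_2$}{Nonnegativity of gamma2}}\label{sec:gamma2}

We begin by expressing $\gamma_2$ in terms of the graph. Let $q(G)$ be the number of $4$-cycles of $G$, not necessarily induced. For distinct vertices $i$ and $j$, let $\mu(i,j)$ be the number of paths of length $1$ or $2$ between them. Put
\[
N(G)=q(G)+\sum_{\{i,j\}}\max(\mu(i,j)-1,\,0),
\]
where the sum is over unordered pairs of distinct vertices. The next lemma is the analogue of \cite[Lemma 3.1]{DJKV}, where a number of non-edges of a triangulation stands in place of $2N(G)$.

\begin{lemma}\label{lem:formula}
For every graph $G$,
\[
\gamma_2(\Pc_G)=2\cy(G)(\cy(G)+2)-2N(G).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:points}, $L_1=1+2m$, and $L_2$ is the number of distinct sums of multisets of at most two arcs. We may discard the $m$ pairs of opposite arcs, which leaves $\binom{2m+2}{2}-m=1+2m+2m^2$ multisets. The empty one has sum $0$, and the others are of two kinds.
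\begin{itemize}
\item[-] \emph{Directed paths of length $1$ or $2$.} Their sums have the form $e_i-e_j$ with $i\neq j$, and this point is obtained $\mu(i,j)$ times.
\item[-] \emph{Two arcs, possibly equal, with no vertex that is both a head and a tail.} The sum $e_i+e_{i'}-e_j-e_{j'}$ has no cancellation, so it determines the tails $i,i'$ and the heads $j,j'$. It is obtained twice if $i,j,i',j'$ form a $4$-cycle in this order, and once otherwise. Each $4$-cycle accounts for two such points, since either pair of opposite vertices can serve as the tails.
\end{itemize}
Removing the repetitions, we get $L_2=1+2m+2m^2-2N(G)$. Modulo $t^3$, equation \eqref{eq:series} now reads
\[
1+\gamma_1t+(\gamma_2-2\gamma_1)t^2\equiv\big(1-2rt+2r^2t^2\big)\big(1+2mt+(2m^2-2N(G))t^2\big).
\]
Thus $\gamma_1=2(m-r)$ and $\gamma_2-2\gamma_1=2(m-r)^2-2N(G)$. Since $m-r=\cy(G)$, the formula follows.
\end{proof}

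We can now turn to the first half of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:nonneg}
Every graph $G$ satisfies $\gamma_2(\Pc_G)\geq0$.
\end{theorem}

The proof is by induction on the number of vertices. Graphs that are not $2$-connected are handled by the following known fact (compare \cite[Lemma 3.3]{DJKV}).

\begin{lemma}\label{lem:union}
If $G$ is the union of subgraphs $G'$ and $G''$ that share at most one vertex, then
\[
\gamma_2(\Pc_G)=\gamma_2(\Pc_{G'})+\gamma_2(\Pc_{G''})+4\cy(G')\cy(G'').
\]
\end{lemma}

\begin{proof}
Every cycle of $G$ lies in $G'$ or in $G''$. Any two of the paths counted by $\mu(i,j)$ form a cycle, so they lie in the same subgraph. Hence $N(G)=N(G')+N(G'')$ and $\cy(G)=\cy(G')+\cy(G'')$. Now apply Lemma \ref{lem:formula}.
\end{proof}

The next inequality is the heart of the argument.

\begin{proposition}\label{prop:deletion}
Let $v$ be a vertex of degree $d$ in a $2$-connected graph $G$. Let $H$ be the subgraph formed by the edges that contain a neighbor of $v$. Then
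\begin{equation}\label{eq:deletion}
\gamma_2(\Pc_G)\geq\gamma_2(\Pc_{G\setminus v})+2d\big(\cy(G)-\cy(H)\big)+(d-2)\big(2\cy(G)-3d+3\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the sets of vertices at distance $1$ and $2$ from $v$. For $w\in A\cup B$, let $k_w$ be the number of neighbors of $w$ in $A$. The graph $H$ is connected, with $1+d+|B|$ vertices and $d+\frac12\sum_{w\in A}k_w+\sum_{w\in B}k_w$ edges. Therefore
\[
\cy(H)=\sum_{w\in A}\frac{k_w}{2}+\sum_{w\in B}(k_w-1).
\]
Deleting $v$ affects $N$ in three ways.
\begin{itemize}
\item[-] The $4$-cycles through $v$ disappear. The vertex opposite to $v$ in such a cycle lies in $A\cup B$, and it equals $w$ for exactly $\binom{k_w}{2}$ of them.
\item[-] The pairs $\{v,w\}$ disappear. Such a pair contributed $k_w$ if $w\in A$, $k_w-1$ if $w\in B$, and $0$ otherwise.
\item[-] For the remaining pairs, $\mu$ drops by one if both vertices lie in $A$, and is otherwise unchanged. This lowers $N$ by at most $\binom d2$.
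\end{itemize}
Adding up, we obtain
\begin{align*}
N(G)-N(G\setminus v)&\leq\binom d2+\sum_{w\in A}(k_w+1)\cdot\frac{k_w}{2}+\sum_{w\in B}\frac{k_w+2}{2}\cdot(k_w-1)\\
&\leq\binom d2+d\cy(H).
\end{align*}
The second inequality holds because $k_w+1\leq d$ for $w\in A$, and $k_w+2\leq d+2\leq2d$ for $w\in B$.

Write $c=\cy(G)$. As $G\setminus v$ is connected, $\cy(G\setminus v)=c-d+1$. By Lemma \ref{lem:formula},
\begin{align*}
\gamma_2(\Pc_G)-\gamma_2(\Pc_{G\setminus v})
&=2(d-1)(2c-d+3)-2\big(N(G)-N(G\setminus v)\big)\\
&\geq2(d-1)(2c-d+3)-d(d-1)-2d\cy(H)\\
&=2d\big(c-\cy(H)\big)+(d-2)(2c-3d+3).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonneg}]
If $n<5$, then $\dim\Pc_G\leq3$ and so $\gamma_2(\Pc_G)=0$. Let $n\geq5$. By induction and Lemma \ref{lem:union}, we may assume that $G$ is $2$-connected. Apply \eqref{eq:deletion} to a vertex $v$ of minimum degree $d$. The first summand on the right is nonnegative by induction, and the second because $H$ is a subgraph of $G$. The third is zero if $d=2$. If $d\geq3$ it is positive, since $2m\geq nd$ gives
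\begin{equation}\label{eq:strict}
2\cy(G)-3d+3\geq(nd-2n+2)-3d+3=(n-3)(d-2)-1>0.
\end{equation}
Hence $\gamma_2(\Pc_G)\geq0$.
\end{proof}

The same three summands determine the equality case.

\begin{theorem}\label{thm:equality}
A $2$-connected graph $G$ on $n$ vertices satisfies $\gamma_2(\Pc_G)=0$ if and only if $n<5$, or $n\geq5$ and $G$ is isomorphic to $K_{2,n-2}$ or to $G_n$.
\end{theorem}

\begin{proof}
We may assume $n\geq5$. Suppose that $\gamma_2(\Pc_G)=0$, and let $v$ have minimum degree $d$. The three summands on the right of \eqref{eq:deletion} are nonnegative, so they all vanish. Thus $d=2$ by \eqref{eq:strict}, and $\cy(H)=\cy(G)$. It follows that $H$ contains every cycle, and hence every edge, of $G$. In other words, every edge contains one of the two neighbors of $v$. Each of the other $n-2$ vertices has degree at least $2$, so it is adjacent to exactly these two. Therefore $G\cong K_{2,n-2}$ or $G\cong G_n$.

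Conversely, put $s=n-2$. Both graphs have $\binom s2$ cycles of length $4$, and each of the $\binom s2$ pairs in $\{3,\dots,n\}$ contributes $1$ to $N$. In $K_{2,s}$ the only further contribution is $s-1$, from $\{1,2\}$, so $N=s^2-1$ and $\cy=s-1$. In $G_n$ the pair $\{1,2\}$ contributes $s$ and the remaining $2s$ pairs contribute $1$ each, so $N=s^2+2s$ and $\cy=s$. In both cases Lemma \ref{lem:formula} gives $\gamma_2=0$.
\end{proof}

\section{\texorpdfstring{The $\gamma$-vector for Erd\H{o}s--R\'enyi random graphs}{The gamma-vector for random graphs}}\label{sec:random}

A graph $G\in G(n,p)$ has vertex set $[n]$ and contains each possible edge independently with probability $p=p(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Theorem \ref{thm:B} is the case $p=n^{-\beta}$ of the two theorems in this section.

\subsection{The subcritical regime}
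Here the argument of \cite{DJKV} is already short, and we include it for completeness.

\begin{theorem}\label{thm:sub}
If $np\to0$ and $G\in G(n,p)$, then a.a.s.\ $\gamma_\ell(\Pc_G)=0$ for all $\ell\geq1$.
\end{theorem}

\begin{proof}
The expected number of cycles is at most $\sum_{j\geq3}(np)^j$, which tends to $0$. So $G$ is a.a.s.\ a forest. In a forest, choosing one arc for each edge gives $r=m$ linearly independent vectors. By Lemma \ref{lem:points}, $L_k$ then counts the $z\in\Z^m$ with $\sum_i|z_i|\leq k$. Hence $(1-t)\sum_kL_kt^k=\big(\frac{1+t}{1-t}\big)^m$, and the right-hand side of \eqref{eq:series} equals $1$.
\end{proof}

\subsection{The supercritical regime}
The following estimate involves no randomness.

\begin{proposition}\label{prop:dense}
For each $\ell\geq1$ there is a constant $C_\ell$ such that every graph $G$ with $n$ vertices and $m\geq n$ edges satisfies
\[
\frac{(2m)^\ell}{(\ell!)^2}-C_\ell\,nm^{\ell-1}\leq\gamma_\ell(\Pc_G)\leq\frac{(2m)^\ell}{\ell!}+C_\ell\,nm^{\ell-1}.
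\]
\end{proposition}

\begin{proof}
All implied constants depend only on $\ell$. We first bound the numbers of lattice points. For $1\leq j\leq\ell$, Lemma \ref{lem:points} gives
\begin{equation}\label{eq:upper}
L_j\leq\binom{2m+j}{j}=\frac{(2m)^j}{j!}+O(m^{j-1}).
\end{equation}
An arc shares a vertex with fewer than $4n$ arcs. So all but at most $\binom\ell2\,4n\,(2m)^{\ell-1}$ of the $(2m)^\ell$ sequences of $\ell$ arcs consist of pairwise vertex-disjoint arcs. The sum of such a sequence determines its set of tails and its set of heads, so at most $(\ell!)^2$ of these sequences have the same sum. Hence
\begin{equation}\label{eq:lower}
L_\ell\geq\frac{(2m)^\ell}{(\ell!)^2}-O(nm^{\ell-1}).
\end{equation}

It remains to compare $\gamma_\ell$ with $L_\ell$. Let $b_j$ be the coefficient of $t^j$ in the series \eqref{eq:series}. The coefficient of $t^i$ in $(1-t)^{r+1}(1+t)^{-r}$ is a polynomial in $r$ of degree at most $i$, so it is $O(n^i)$. By \eqref{eq:upper} and $n\leq m$,
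\[
b_j=L_j+\sum_{i=1}^jO(n^im^{j-i})=L_j+O(nm^{j-1})\qquad\text{for }1\leq j\leq\ell.
\]
In particular, $b_j=O(m^j)$ for $0\leq j\leq\ell$. On the left of \eqref{eq:series}, the series multiplying $\gamma_i$ starts with $t^i$ and does not depend on $G$. Thus $\gamma_\ell-b_\ell$ is a linear combination of $b_0,\dots,b_{\ell-1}$ with coefficients depending only on $\ell$. We conclude that $\gamma_\ell=L_\ell+O(nm^{\ell-1})$, and \eqref{eq:upper} and \eqref{eq:lower} finish the proof.
\end{proof}

\begin{theorem}\label{thm:super}
Fix $k\geq1$. There are constants $a,b>0$ such that, if $np\to\infty$ and $G\in G(n,p)$, then a.a.s.
\[
a\,(n^2p)^\ell\leq\gamma_\ell(\Pc_G)\leq b\,(n^2p)^\ell\qquad\text{for all }1\leq\ell\leq k.
\]
\end{theorem}

\begin{proof}
The number $m$ of edges is binomially distributed. Its mean $\binom n2p$ tends to infinity and is at least its variance. By Chebyshev's inequality, a.a.s.\ $n^2p/4\leq m\leq n^2p$. On this event $n/m\leq4/(np)$, which tends to $0$. For large $n$, Proposition \ref{prop:dense} therefore gives $m^\ell/(\ell!)^2\leq\gamma_\ell(\Pc_G)\leq(3m)^\ell$ for all $1\leq\ell\leq k$.
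\end{proof}

\begin{remark}
The critical regime $p=\lambda/n$, with $\lambda$ constant, is left open in \cite{DJKV}. The last proof only needs $4/(np)$ to be small in terms of $k$. It therefore also shows that, for $\lambda$ large enough in terms of $k$, a.a.s.\ $\gamma_\ell(\Pc_G)$ is positive and of order $n^\ell$ for all $1\leq\ell\leq k$. It gives no such conclusion for small $\lambda$.
\end{remark}

\end{document}
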